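\documentclass[11pt]{amsart}
\usepackage{amssymb,fullpage}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defe}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\nc}{\newcommand}
\nc{\bC}{\mathbb{C}} \nc{\bZ}{\mathbb{Z}} \nc{\bQ}{\mathbb{Q}} \nc{\bR}{\mathbb{R}}
\nc{\bO}{\mathbb{O}} \nc{\bW}{\mathbb{W}} \nc{\bY}{\mathbb{Y}} \nc{\bT}{\mathbb{T}}
\nc{\cA}{\mathcal{A}} \nc{\cB}{\mathcal{B}} \nc{\cC}{\mathcal{C}} \nc{\cE}{\mathcal{E}}
\nc{\cG}{\mathcal{G}} \nc{\cH}{\mathcal{H}} \nc{\cJ}{\mathcal{J}} \nc{\cK}{\mathcal{K}}
\nc{\cM}{\mathcal{M}} \nc{\cO}{\mathcal{O}} \nc{\cQ}{\mathcal{Q}} \nc{\cV}{\mathcal{V}}
\nc{\fg}{\mathfrak{g}} \nc{\fl}{\mathfrak{l}} \nc{\fm}{\mathfrak{m}}
\nc{\fp}{\mathfrak{p}} \nc{\fs}{\mathfrak{s}} \nc{\ft}{\mathfrak{t}} \nc{\fz}{\mathfrak{z}}
\nc{\hG}{\check{G}} \nc{\hT}{\check{T}} \nc{\hL}{\check{L}} \nc{\hM}{\check{M}}
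\nc{\hD}{\check{D}} \nc{\hO}{\check{\bO}} \nc{\tA}{\tilde{A}} \nc{\tX}{\widetilde{X}}
\nc{\Bun}{\mathrm{Bun}} \nc{\Fl}{\mathrm{Fl}} \nc{\ad}{\mathrm{ad}} \nc{\Ad}{\mathrm{Ad}}
\nc{\val}{\operatorname{val}} \nc{\sgn}{\mathrm{sgn}} \nc{\Ind}{\operatorname{Ind}}

\begin{document}
\title{Langlands duality for the parahoric Hitchin system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a simple, simply connected complex group and let $\cG$ be a parahoric model of $G$ over a curve of genus at least two. We attach to $\cG$ an explicit parahoric subgroup for the Langlands dual group, together with a nilpotent orbit in its reductive quotient. We prove that the Hitchin system defined by these data is dual to the one on $T^*\Bun_\cG$: the two have the same base, and their generic fibres are dual abelian varieties. This holds for every parahoric and in every Lie type. We also prove the conjecture of Baraglia, Kamgarpour and Varma that the gerbe on the generic parahoric Hitchin fibre is trivial.
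\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Hitchin systems of two Langlands dual groups have the same base, and their generic fibres are dual abelian varieties \cite{HT,DP}. This is the classical limit of the geometric Langlands correspondence. Baraglia, Kamgarpour and Varma \cite{BKV} proved that the Hitchin map of a parahoric group scheme is completely integrable, with generic fibres that are gerbes over unions of abelian varieties. They conjectured that these gerbes are trivial, as Langlands duality would require, and asked for a theory of parahoric cameral data \cite[Remark 18]{BKV}. In this paper we find the dual system and prove the duality.

\subsection{The dual of a parahoric}
Let $X$ be a smooth projective complex curve of genus $g\ge2$ and let $x\in X$. Let $G$ be simple and simply connected, with centre $Z$ and dual group $\hG$. A rational cocharacter $\theta$ defines a parahoric subgroup $P_\theta$ of the loop group at $x$, with reductive quotient $L_\theta$, and hence a group scheme $\cG$ on $X$.

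A parabolic subgroup of $G$ has an evident dual in $\hG$, but a parahoric does not. For instance, if $n\ge3$ then $\mathrm{Spin}_{2n+1}$ has a parahoric with reductive quotient $\mathrm{Spin}_{2n}$, and no parahoric of the dual group has a reductive quotient of that dimension. We therefore allow residues. A \emph{local datum} is a pair $D=(\theta,\bO)$, where $\bO$ is a nilpotent orbit in $\fl_\theta=\mathrm{Lie}\,L_\theta$. For $\nu$ in the centre $\fz$ of $\fl_\theta$, let $\cM_\nu(D)$ be the stack of $\cG$-torsors with a logarithmic Higgs field whose residue lies in $\nu+\bO$. Thus
\[
\cM_0(\theta,0)=T^*\Bun_\cG .
\]

In \S\ref{ss:dual} we associate to $\theta$ a local datum $\hD=(\check\theta,\hO)$ for $\hG$, with the same $\fz$. For a parahoric of parabolic type one can take the dual parabolic and $\hO=0$. Otherwise $\hO\neq0$. For example, the parahorics of $E_8$ with reductive quotients $D_8$, $A_8$ and $2A_4$ correspond to ordinary $E_8$-bundles with residue in the orbits $4A_1$, $2A_2+2A_1$ and $A_4+A_3$.

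\subsection{The duality theorem}
We identify the Cartan subalgebras of $G$ and $\hG$ by the Killing form. The Hitchin maps of both groups then take values in $\bW=\bigoplus_i\Gamma(X,\Omega(x)^{d_i})$, where the $d_i$ are the degrees of the Weyl group.

\begin{thm}\label{t:main}
Let $\theta$ and $\nu\in\fz$ be arbitrary. Put $\cM=\cM_\nu(\theta,0)$ and $\check\cM=\cM_\nu(\hD)$.
\begin{enumerate}
\item[(i)] The images of $\cM$ and $\check\cM$ in $\bW$ have the same closure $\cA_\nu$.
\item[(ii)] Over a dense open subset $U\subset\cA_\nu$, both Hitchin maps factor through one connected finite \'etale cover $B\to U$. There are mutually dual abelian schemes $A$ and $\check A$ over $B$ such that $\cM|_U$ is a $Z$-gerbe over an $A$-torsor and $\check\cM|_U$ is a disjoint union of $\check A$-torsors, indexed by the character group $Z^*$.
\item[(iii)] For every $b\in B$ the gerbe on the fibre is trivial. Thus
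\[
\cM_b\simeq A_b\times[\mathrm{pt}/Z],\qquad \check\cM_b\simeq\check A_b\times Z^*,
\]
and the Fourier--Mukai transform gives an equivalence $D^b\mathrm{Coh}(\cM_b)\simeq D^b\mathrm{Coh}(\check\cM_b)$.
\end{enumerate}
If $P_\theta$ is a maximal parahoric, then $B=U$.
\end{thm}

For $\nu=0$, part (iii) is the conjecture of \cite{BKV}. We work with one marked point; Remark \ref{r:points} covers the case of several.

The main step concerns maximal parahorics. Their generic cameral curves are singular over $x$, and the Hitchin fibre depends on a model, over the disc at $x$, of the torus which centralises the Higgs field. We show that this model is the N\'eron model for $G$ (\S\ref{s:vertex}) and the connected N\'eron model for $\hG$ (\S\ref{s:dual}). These two models have dual Prym varieties. An arbitrary parahoric is maximal in a Levi subgroup, so the theorem follows for generic $\nu$. We then reach every $\nu$ by specialisation (\S\ref{s:global}), using the very good property and the isotropy of the nilpotent cone proved in \cite{BKV}.

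\subsection{What was known before?}
Without a marked point, the duality is due to Hausel and Thaddeus \cite{HT} in type $A$ and to Donagi and Pantev \cite{DP} in general. A local version for smooth cameral covers is proved in \cite{DFP}. For parabolic subgroups, it was proved in type $A$ in \cite{BiD,SWW}, and in types $B$ and $C$ by Wang, Wen and Wen \cite{WWW}. Generic fibres of parahoric Hitchin maps are studied in \cite{Wang,KZ}. We know of no earlier proof of the duality for parahorics which are not of parabolic type, or for general parabolics of the exceptional groups.

Gukov and Witten \cite{GW1,GW2} predicted that duality acts on local data, and that it can exchange semisimple and unipotent monodromy. They and Wyllard \cite{Wy} proposed dual pairs for classical groups by comparing numerical invariants. The parameter $\nu$ is the deformation parameter of \cite{GW1}.

The generic centraliser of a local Higgs field is the subject of the Kazhdan--Lusztig map \cite{KL,Yun3}. Chua \cite{Chua} related its parahoric version to nilpotent orbits of $\hG$. That map records the torus, whereas the duality depends on its integral model. Our orbits $\hO$ come from truncated induction, as in Sommers' duality \cite{So}, but in one infinite family and three exceptional cases the induction has to stop at a proper subgroup $\hL\subset\hG$.

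\section{Parahoric Higgs bundles with prescribed residue}

\subsection{Basic Lie theory}
In local statements $G$ may be any connected reductive group. Fix a maximal torus $T$, with Lie algebra $\ft$ of dimension $\ell$, cocharacter lattice $Y$, roots $R$ and Weyl group $W$. Put $\cO=\bC[\![t]\!]$ and $\cK=\bC(\!(t)\!)$, where $t$ is a coordinate at $x$.

For $\theta\in Y_\bQ$, the Lie algebra $\fp$ of $P=P_\theta$ is topologically spanned by $\ft(\cO)$ and the spaces $t^k\fg_\alpha$ with $k+\alpha(\theta)\ge0$. Its pro-nilpotent radical $\fp^+$ is the annihilator of $\fp$ for the pairing $\mathrm{Res}\,\kappa(\cdot,\cdot)\,dt/t$, where $\kappa$ is a nondegenerate invariant form. The reductive quotient $L$ has roots $R_\theta=\{\alpha:\alpha(\theta)\in\bZ\}$ and Weyl group $W_L\subset W$. For a local datum $D=(\theta,\bO)$ put
\[
d(D)=\dim G-\dim L+\dim\bO,\qquad \beta(D)=\tfrac12\big(|R|-d(D)\big).
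\]
Then $\beta(D)$ is the dimension of the Springer fibre in $L$ of an element of $\bO$.

Let $E_\bO$ be the Springer representation of $W_L$ attached to the trivial local system on $\bO$, normalised so that $E_0=\sgn$. For a reflection subgroup $W'\subset W$, the product of the positive roots of $W'$ generates an irreducible $W$-module $j_{W'}^W(\sgn)$; see \cite[\S11.2]{Ca}.

\subsection{The dual datum}\label{ss:dual}
Let $G$ be simple and simply connected. Table \ref{tab} lists the vertices $\theta$ of the alcove, up to symmetry. To each it assigns a vertex $\check\theta$ for $\hG$, named by its reductive quotient $\hL$, and an orbit $\hO\subset\check\fl$. The last column is the common value of $d(\theta,0)$ and $d(\check\theta,\hO)$.

The table also gives an element $w\in W$. Here $R_w$ is the set of roots vanishing on $\ft^w$. The element $w\in W(R_w)$ is either a Coxeter element, or $-1$ on the span of $R_w$, or has the stated characteristic polynomial on that span; $\varphi_k$ is the $k$-th cyclotomic polynomial. A tilde denotes short roots.

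\begin{table}[ht]
\small
\[
\begin{array}{c|l|l|l|l|l|c}
G&L&R_w&w&\hL&\hO&d\\ \hline
\text{any}&G&\emptyset&1&\hG&0&0\\ \hline
B_n&D_aB_b\ (a\ge2)&B_r&-1&C_aC_b&(2,1^{2a-2})\times0&2a(2b+1)\\
C_n&C_aC_b\ (1\le a\le b)&a\tA_1&\text{Cox}&B_n&(2^{2a},1^{2b-2a+1})&4ab\\
D_n&D_aD_b\ (2\le a\le b)&D_{2a}&-1&D_n&(3,2^{2a-2},1^{2b-2a+1})&4ab\\ \hline
G_2&A_2&\tA_1&\text{Cox}&G_2&A_1&6\\
&A_1\tA_1&G_2&-1&G_2&\tA_1&8\\ \hline
F_4&B_4&\tA_1&\text{Cox}&F_4&A_1&16\\
&C_3A_1&F_4&-1&B_4&(2^2,1^5)&28\\
&A_3\tA_1&\tA_2A_1&\text{Cox}&F_4&A_2+\tA_1&34\\
&A_2\tA_2&F_4&\varphi_3^2&F_4&\tA_2+A_1&36\\ \hline
E_6&A_5A_1&D_4&-1&E_6&3A_1&40\\
&3A_2&E_6&\varphi_3^3&E_6&2A_2+A_1&54\\ \hline
E_7&D_6A_1&D_4&-1&E_7&(3A_1)'&64\\
&A_7&E_7&-1&E_7&4A_1&70\\
&A_5A_2&E_6&\varphi_3^3&E_7&2A_2+A_1&90\\
&2A_3A_1&E_7&\varphi_4^2\varphi_2^3&D_6A_1&(3,2^4,1)\times0&100\\ \hline
E_8&E_7A_1&D_4&-1&E_8&3A_1&112\\
&D_8&E_8&-1&E_8&4A_1&128\\
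&E_6A_2&E_6&\varphi_3^3&E_8&2A_2+A_1&162\\
&A_8&E_8&\varphi_3^4&E_8&2A_2+2A_1&168\\
&A_7A_1&E_8&\varphi_4^2\varphi_2^4&E_7A_1&4A_1\times0&182\\
&D_5A_3&E_8&\varphi_4^4&E_8&2A_3&188\\
&2A_4&E_8&\varphi_5^2&E_8&A_4+A_3&200\\
&A_5A_2A_1&E_8&\varphi_6\varphi_3^2\varphi_2^2&E_8&A_5+A_1&202
\end{array}
\]
\caption{Duals of maximal parahorics. Here $a+b=n$ and $r=\min(2a,2b+1)$.}\label{tab}
\end{table}

We use one property of the table, which is read from the Springer correspondence \cite[\S13.3]{Ca}, \cite{So}. In the simply laced rows, and in the rows $A_1\tA_1$ and $A_2\tA_2$, the group $W_L$ is conjugate to a subgroup of $W_{\hL}$, and
\begin{equation}\label{eq:j}
E_{\hO}=j_{W_L}^{W_{\hL}}(\sgn).
\end{equation}

Now let $\theta$ be arbitrary, and let $M$ be the Levi subgroup with roots $R\cap\bQ R_\theta$. The centre of $\fm$ is $\fz$. The derived group of $M$ is a product of simply connected simple groups, and $\theta$ projects to a vertex in each. The table gives data $(\check\theta_i,\hO_i)$ for the simple factors of the dual Levi subgroup $\hM$.

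\begin{defe}
A dual datum of $\theta$ is $\hD=(\eta+\sum_i\check\theta_i,\ \prod_i\hO_i)$, where $\eta$ is any rational central cocharacter of $\hM$ such that no root outside $\hM$ is integral on $\eta+\sum_i\check\theta_i$.
\end{defe}

We have $d(\hD)=d(\theta,0)$. Theorem \ref{t:main} holds for every choice of $\eta$.

\subsection{The Hitchin map}
In the rest of this section $G$ is simple, and either simply connected or adjoint. Let $\Bun_P$ be the stack of torsors with level $P$ at $x$; its components are indexed by $\pi_1(G)$. Let $\cH$ be the stack of pairs $(\cE,\phi)$ with $\phi\in\Gamma(X,\ad(\cE)\otimes\Omega(x))$. Near $x$ we write $\phi=\gamma\,dt/t$, and call $\gamma\in\fp$ the \emph{germ} of $\phi$. Its image in $\fl$ is the residue. The ideal $\fp^+$ defines a subsheaf $\ad^+(\cE)\subset\ad(\cE)$, with $\ad^+(\cE)\otimes\Omega(x)\simeq\ad^*(\cE)\otimes\Omega$.

Let $\bW^\circ\subset\bW$ be the open set where the cameral curve is integral. For $a\in\bW^\circ$, let $\pi:\tX\to X$ be its normalisation, and put $\cV=(\pi_*\cO_{\tX}\otimes\ft)^W$. If $\phi$ lies over $a$, its centraliser $\cC\subset\ad(\cE)$ is a subsheaf of $\cV$, because sections of $\ad(\cE)$ have integral eigenvalues. In particular $H^0(\cC)\subset\ft^W=0$.

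\begin{prop}\label{p:basic}
Restrict all stacks to one component of $\Bun_P$, and put $n=(g-1)\dim G+d(D)/2$.
\begin{enumerate}
\item[(i)] Over $\bW^\circ$, the stack $\cH$ is Deligne--Mumford and proper, and the residue map $\cH\to[\fl/L]$ is smooth and surjective.
\item[(ii)] The stack $\cM_\nu(D)$ is irreducible of dimension $2n$.
\item[(iii)] The closure $\cA_\nu(D)$ of its image in $\bW$ has dimension $n$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) The set $\bW^\circ$ lies in the anisotropic locus, over which the parahoric Hitchin stack is Deligne--Mumford and proper \cite{Fa,Ngo,Yun1}. If one wishes to assume that the twisting line bundle has large degree, it suffices to enlarge $\Omega(x)$, which embeds $\cH$ as a closed substack.

The obstruction to smoothness of the residue map lies in $\mathbb H^2$ of the complex $\ad^+(\cE)\to\ad^+(\cE)\otimes\Omega(x)$. This group is dual to $H^0(\cC)=0$. So the image of the residue map is open, and it is stable under scaling. It contains $0$: a general Higgs field without poles has an integral cameral curve, and its germ is conjugate to an element of $t\,\ft(\cO)\subset\fp^+$. Hence the image is everything.

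(ii) We use that $\Bun_P$ is very good and that its global nilpotent cone is isotropic \cite[Theorems 6 and 7]{BKV}. These results also hold for adjoint $G$. Indeed, each component of $\Bun_P$ has an \'etale cover by the corresponding stack for the simply connected group, with a hyperspecial parahoric at a second point.

By Riemann--Roch, every component of $\cM_\nu(D)$ has dimension at least $2\dim\Bun_P+\dim\bO=2n$. If $h^0(\ad(\cE))=k$, the fibre over $\cE$ has dimension at most $\dim\Bun_P+k+\dim\bO$. For $k>0$ such $\cE$ have codimension greater than $k$, so they contribute no component. For $k=0$ every residue occurs, and the fibre is an affine bundle over $\bO$. This proves (ii).

(iii) The stack $\cM_\nu(D)$ is the Hamiltonian reduction, at $\nu+\bO$, of the cotangent stack for the level given by the pro-unipotent radical of $P$. Over $\bW^\circ$ the Hitchin functions Poisson commute, by the calculation in \cite[Theorem 8]{BKV}; see also \cite{KZ}. So $\dim\cA_\nu(D)\le n$.

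Conversely, consider the closed substack of $\cH$ with residue in $\fz+\overline\bO$, and its map to $\bW\times\fz$. By scaling and semicontinuity, all fibres have dimension at most $n$ provided the fibre over $0$ does. Let $I\subset P$ be an Iwahori subgroup. Over the part of the zero fibre with residue in $\bO'\subset\overline\bO$, the nilpotent cone in $T^*\Bun_I$ has fibres of dimension $\beta(\theta,\bO')\ge\beta(D)$. That part therefore has dimension at most $\dim\Bun_I-\beta(D)=n$.
\end{proof}

\subsection{Generic Higgs fields}
We need to know that a generic global Higgs field is also generic locally.

\begin{lem}\label{l:vanish}
For general $a\in\cA_\nu(D)$ and every $y\in X$, we have $H^0(X,\cV(y))=0$.
\end{lem}

\begin{proof}
Over a dense smooth open subset of $\cA_\nu(D)$, the curves $\tX$ form a smooth family with constant ramification type. Each carries a tautological $\ft$-valued logarithmic form, whose residues are constant. Differentiate this form with respect to $a$, keeping the point of $X$ fixed. The result is holomorphic: at a moving branch point $t=u^m+c(a)$, the derivative of a coefficient of $dt$ has a pole of order at most $m-1$ in $u$, and this is cancelled by the zero of $dt$. So the tangent space to $\cA_\nu(D)$ embeds in $(H^0(\Omega_{\tX})\otimes\ft)^W$, and $h^1(\cV)\ge n$.

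For $z\in X$, let $c_z$ be the codimension in $\ft$ of the invariants of the local monodromy. Then
\[
(2g-2)\ell+\sum_zc_z=2h^1(\cV)\ge2n\ge(2g-2)(\ell+|R|),
\]
so $\sum c_z\ge2|R|$. Suppose $b$ is a nonzero section of $\cV(y)$. As $\tX$ is connected and $\ft$ is irreducible, no root vanishes identically on $b$. So the discriminant $\prod_{\alpha\in R}\alpha(b)$ has $|R|$ zeros on $X$. It vanishes to order at least $c_z$ at $z$, since the dimension in formula \eqref{eq:dim} below is nonnegative. This is a contradiction.
\end{proof}

\begin{cor}\label{c:generic}
The map from $\cM_\nu(\theta,0)$ which records the $P$-orbit of the germ in $(\nu+\fp^+)/t\fp^+$ is dominant. The discriminant of a general Higgs field in $\cM_\nu(\theta,0)$ has only simple zeros on $X-x$.
\end{cor}

\begin{proof}
Let $\cQ$ be the cokernel of $\ad\,\phi:\ad(\cE)\to\ad^+(\cE)\otimes\Omega(x)$. The tangent space at $(\cE,\phi)$ surjects onto $H^0(\cQ)$. By Serre duality, $H^1(\cQ(-y))$ is dual to $H^0(\cC(y))$, which vanishes over general $a$ by Lemma \ref{l:vanish}. So $H^0(\cQ)$ surjects onto the fibre of $\cQ$ at $y$.

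For $y=x$ this fibre is the normal space to the orbit of the germ modulo $t\fp^+$. This gives the first claim. For $y\neq x$ we conclude that evaluation at $y$ is a smooth map to $[\fg/G]$. The discriminant on $\fg$ is reduced, so it pulls back to a reduced divisor in the product of a dense open substack with $X-x$. A general fibre of that divisor is reduced.
\end{proof}

\section{Maximal parahorics and their tori}\label{s:vertex}

\subsection{Twisted tori}
Let $w\in W$, let $m$ be a multiple of its order, and put $u=t^{1/m}$ and $\zeta=e^{2\pi i/m}$. The $\cK$-torus $T_w$ is defined by
\[
T_w(\cK)=\{f\in T(\bC(\!(u)\!)):f(\zeta u)=w(f(u))\}.
\]
It embeds as a maximal torus in $G_\cK$, and in fact in the Levi subgroup $M_w$ with roots $R_w$. Its rational Weyl group is the centraliser $Z_W(w)$. The maximal bounded subgroup $T_w^b\subset T_w(\cK)$ is the product of $T^w$ and a pro-unipotent group. Let $T_w^0$ be its identity component. These two groups are the $\cO$-points of the N\'eron model of finite type and of the connected N\'eron model.

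Let $\ft_w^+\subset\ft_w^0\subset\ft_w$ be the elements of the Lie algebra of positive and of nonnegative valuation. Following \cite{Yun3}, we call $\gamma\in\ft_w^+$ \emph{shallow} if each $\val\alpha(\gamma)$ is as small as possible. This minimum is $1/k$, where $k$ is the largest order of an eigenvalue of $w$ on whose eigenspace $\alpha$ is nonzero. The shallow elements are the preimage of a dense open subset $\fs$ of the $\ell$-dimensional space $\ft_w^+/t\ft_w^+$. \emph{Very general} means outside a countable union of proper closed subsets, and for $\gamma$ it refers to the class in $\fs$.

Let $\Fl_\gamma$ be the affine Springer fibre of an integral regular element $\gamma\in\ft_w$ in the affine flag variety. By \cite{KL,Be},
\begin{equation}\label{eq:dim}
\dim\Fl_\gamma=\tfrac12\Big(\sum_{\alpha\in R}\val\alpha(\gamma)-\ell+\dim\ft^w\Big).
\end{equation}
Write $\delta_w$ for this number when $\gamma$ is shallow. For a datum $D=(\theta,\bO)$ put
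\[
\Sigma_\gamma(D)=\{gP\in G(\cK)/P:\ \Ad(g^{-1})\gamma\in\bO+\fp^+\}.
\]
Regular semisimple elements of $\fg(\cK)$ with the same invariants are conjugate. So the $T_w(\cK)$-orbits on $\Sigma_\gamma(D)$ correspond to the $P$-orbits of elements of $\bO+\fp^+$ with the invariants of $\gamma$. In particular, their number depends only on the adjoint group. Also, dividing $G$ by a central torus does not affect whether the stabilisers are connected.

\begin{lem}\label{l:discrete}
Let $\gamma$ be shallow. If $\beta(D)>\delta_w$, then $\Sigma_\gamma(D)$ is empty. Suppose that $\beta(D)=\delta_w$.
\begin{enumerate}
\item[(i)] The set $\Sigma_\gamma(D)$ is closed and discrete, it is fixed pointwise by $T_w^0$, and it depends only on the class of $\gamma$ in $\fs$.
\item[(ii)] It is the disjoint union, over $v\in W(R_w)\backslash W/W_L$, of the analogous sets for $M_w$ and the point $v\theta$, with residue in $v\bO$. The reductive quotient for $M_w$ at $v\theta$ has roots $R_w\cap vR_\theta$.
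\end{enumerate}
\end{lem}

\begin{proof}
The projection from $\Fl_\gamma$ has fibres of dimension $\beta(D)$ over $\Sigma_\gamma(D)$, and larger fibres where the residue lies in $\overline\bO-\bO$. This gives emptiness in the first case, and closedness and discreteness in the second. The connected group $T_w^0$ then fixes each $gP\in\Sigma_\gamma(D)$. Hence $t\ft_w^+\subset t\Ad(g)\fp\subset\Ad(g)\fp^+$, which completes (i). Part (ii) is the decomposition into $M_w(\cK)$-orbits of the fixed locus of the torus $(T^w)^\circ$ in $G(\cK)/P$.
\end{proof}

\begin{rem}\label{r:cox}
Suppose $R_w$ has type $A$ and $w$ is a Coxeter element. Then \eqref{eq:dim} gives $0$ for $M_w$, so every residue of $\gamma$ in $M_w$ is regular nilpotent. By Kostant's theorem, the affine Springer fibre in the affine Grassmannian of $M_w$ is a single $T_w(\cK)$-orbit. A regular nilpotent element lies in only one Borel subalgebra, so the same holds at Iwahori level.
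\end{rem}

\subsection{A criterion}
Consider the following conditions on an embedding of $T_w$ and a parahoric $P=P_\theta$.
\begin{enumerate}
\item[(A1)] $T_w^b\subset P$ and $\ft_w^+\subset\fp^+$.
\item[(A2)] $\sum_\alpha\val\alpha(\gamma)=\dim L-\dim\ft^w$ for shallow $\gamma$. Equivalently, $\beta(\theta,0)=\delta_w$.
\item[(A3)] The normaliser of $T_w$ in $P$ surjects onto $Z_W(w)$.
\end{enumerate}

\begin{prop}\label{p:criterion}
Assume \emph{(A1)} and \emph{(A2)}.
\begin{enumerate}
\item[(i)] Let $\gamma$ be shallow, let $gP\in\Sigma_\gamma(\theta,0)$, and put $\fp'=\Ad(g)\fp$. Then
\[
0\to\ft_w^0\to\fp'\xrightarrow{\ad\,\gamma}\fp'^+\to\ft_w^+\to0
\]
is exact, where the last map is the orthogonal projection.
\item[(ii)] An element of $\fp^+$ which is very general modulo $t\fp^+$ is $P$-conjugate to a very general element of $\ft_w^+$.
\item[(iii)] If \emph{(A3)} also holds, then $\Sigma_\gamma(\theta,0)\simeq T_w(\cK)/T_w^b$ for very general $\gamma$.
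\end{enumerate}
\end{prop}

\begin{proof}
(i) By Lemma \ref{l:discrete} we have $\fp'\cap\ft_w=\ft_w^0$. Dually, $\fp'^+$ projects onto $\ft_w^+$. Let $\Lambda$ be the projection of $\fp'$ to $\ft_w^\perp$, and let $\Lambda^+=\fp'^+\cap\ft_w^\perp$. Additivity of indices gives
\[
\dim\Lambda/\Lambda^+=\dim\fp'/\fp'^+-\dim\ft_w^0/\ft_w^+=\dim L-\dim\ft^w .
\]
By (A2) this equals $\dim\Lambda/[\gamma,\Lambda]$. Since $[\gamma,\Lambda]\subset\Lambda^+$, these two lattices coincide.

(ii) By (i), the conjugation map $P\times\fs\to\fp^+/t\fp^+$ is a submersion, and the $P$-orbits in its open image have codimension $\ell$. So a proper closed subset of $\fs$ sweeps out a set which is not dense. Moreover $t^k\fp^+=[t^k\fp,\gamma]+t^k\ft_w^+$ for all $k\geq 1$. By successive approximation, every element of $\gamma+t\fp^+$ is $P$-conjugate to an element of $\gamma+t\ft_w^+$.

(iii) The set of pairs $(\gamma,gP)$ with $\gamma\in\fs$ and $gP\in\Sigma_\gamma$ is a countable union of irreducible varieties, each quasi-finite over $\fs$. We may ignore those which do not dominate $\fs$. On a dominant one, choose \'etale locally a family $g(\gamma)$. By (i), the map $(p,\gamma)\mapsto\Ad(pg(\gamma)^{-1})\gamma$ is a submersion to $\fp^+/t\fp^+$, so it meets the open set found in (ii). Thus, at a general point, $\Ad(g^{-1})\gamma$ is $P$-conjugate into $\ft_w$, and the coset $gP$ contains an element normalising $T_w$. By (A3), it contains an element of $T_w(\cK)$. The stabiliser of $P$ is $T_w^b$ by (A1).
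\end{proof}

\subsection{The vertices}
Let $G$ be simply connected. Suppose that $\sigma\in N_G(T)$ lifts $w$ and is conjugate to $\exp(2\pi i\theta)$. For suitable $m$, conjugation by $t^\theta$ and by a constant identifies $P_\theta$ with
\[
\{f\in G(\bC[\![u]\!]):f(\zeta u)=\sigma f(u)\sigma^{-1}\},
\]
and $L$ with $G^\sigma$; see \cite{BS}. In this picture (A1) is evident, and (A3) holds if $N_{G^\sigma}(T)$ surjects onto $Z_W(w)$. The latter is true whenever $\sigma$ lies in the derived group of $M_w$. Indeed, $Z_W(w)$ normalises that group, and $w$ is elliptic in it, so all lifts of $w$ to it are $T$-conjugate.

\begin{thm}\label{t:vertex}
For each row of Table \ref{tab}, there is an embedding of $T_w$ satisfying \emph{(A1)} and \emph{(A2)}. For very general $\gamma$ we have $\Sigma_\gamma(\theta,0)\simeq T_w(\cK)/T_w^b$.
\end{thm}

\begin{proof}
Except in the last case below, we construct $\sigma$ and apply Proposition \ref{p:criterion}. We identify its conjugacy class by Kac's classification \cite[\S8.6]{Kac}; compare \cite{RLYG,AHN}.

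\smallskip\noindent\emph{(a) $\Ad\,\sigma$ has order at most two.} This covers all classical rows. Choose $T$ maximally $\sigma$-split. The Satake diagrams give the element $w$ of the table. A root fixed by $w$ has valuation $1$, and its root space lies in $\fg^\sigma$. The other roots have valuation $1/2$, and each pair $\{\alpha,w\alpha\}$ contributes one dimension to $\fg^\sigma$. This proves (A2). The group $Z_W(w)$ is an extension of the little Weyl group by the Weyl group of the fixed roots, and both are realised in $G^\sigma$ \cite{Ri}. This proves (A3). The argument applies to any inner involution, whether or not $\theta$ is a vertex.

\smallskip\noindent\emph{(b) The rows $A_2\tA_2$, $3A_2$, $A_8$, $D_5A_3$ and $2A_4$.} Here $w$ is elliptic and regular of order $k\in\{3,4,5\}$. Its lifts act on $\fg$ with order $k$, and have the stated centralisers, of dimension $|R|/k$ \cite{Sp,RLYG}. All root valuations equal $1/k$, so (A2) holds.

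\smallskip\noindent\emph{(c) The rows $A_5A_2$ and $E_6A_2$.} Take $\sigma\in E_6\subset G$ as in (b). It has order three. Since $w$ permutes the weights of the $27$-dimensional module freely, $\sigma$ has nine invariants there. So $\dim G^\sigma$ is $24+1+18=43$ in $E_7$ and $24+8+54=86$ in $E_8$, and this identifies its class. The sums of the valuations are $126/3=43-1$ and $234/3+6=86-2$.

\smallskip\noindent\emph{(d) The rows $2A_3A_1$ and $A_7A_1$.} Let $R_1\subset R$ be a subsystem $D_4$. Its orthogonal complement $R_2$ has type $3A_1$ in $E_7$ and type $D_4$ in $E_8$. Then $w=w_1w_2$, where $w_1\in W(R_1)$ is regular of order four and $w_2=-1\in W(R_2)$. Lift each factor to the corresponding semisimple subgroup. The product $\sigma$ satisfies $\sigma^4=1$, and $\sigma^2$ is trivial on the root spaces of $R_2$. So each $w$-orbit of roots contributes one invariant, and also contributes $1$ to the sum of the valuations. This proves (A2). There are $33$ orbits in $E_7$ and $66$ in $E_8$. Among elements of order four in the simply connected group, these dimensions identify the stated vertices.

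\smallskip\noindent\emph{(e) The row $A_5A_2A_1$.} Here $w$ is a Coxeter element of $A_5A_2A_1$. A lift is conjugate to $\exp2\pi i(\rho_{A_5}/6+\rho_{A_2}/3+\rho_{A_1}/2)$. The summands $(6,3,2)$ and $(15,3,1)$ of $\fg$, their duals, and $(20,1,2)$ contribute $6,9,6,9$ and $8$ invariants. So $G^\sigma$ has $38$ roots, which forces the type $A_5A_2A_1$.

The fixed spaces of $w^2$ and $w^3$ are spanned by subsystems $R'$ of type $A_2$ and $R''$ of type $D_4$. The element $w$ acts on the first by $-1$ and on the second with polynomial $\varphi_3^2$. The projections of a root to these spaces have squared lengths in $\{0,\frac23,2\}$ and $\{0,1,2\}$. Hence a root in their sum lies in $R'$ or in $R''$. The sum of the valuations is therefore $6/2+24/3+210/6=46=\dim L$.

\smallskip\noindent\emph{(f) The rows $A_2\subset G_2$ and $A_3\tA_1\subset F_4$.} We can arrange that $R_w\cap R_\theta=\emptyset$. In $G_2$ this is automatic. In $F_4$, in the usual coordinates, take $\theta=(\frac12,\frac12,\frac12,0)$ and let $R_w$ consist of the roots orthogonal to $(0,2,-1,-1)$. Then $P\cap M_w(\cK)$ is an Iwahori subgroup, and its standard Coxeter torus satisfies (A1). The sums of the valuations are $10/2+2=8-1$ and $42/3+6/2=18-1$, so (A2) holds.

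By Lemma \ref{l:discrete}(ii) and Remark \ref{r:cox}, the orbits on $\Sigma_\gamma$ correspond to the double cosets $v$ with $R_w\cap vR_\theta=\emptyset$. These are the free orbits of $W(R_w)$ on $W/W_L$. In $G_2$ there is only one double coset. In $F_4$ a free orbit has $12$ of the $24$ elements. Some orbit is not free, because both subsystems contain long roots. So there is exactly one free orbit.
\end{proof}

\section{Springer theory and the dual orbit}\label{s:dual}

We now pass to the adjoint group $\hG$, and regard $\gamma\in\ft_w^+$ as an element of the Lie algebra of $\hT_w$. By (A2) and the last column of the table, $\beta(\hD)=\delta_w$. The aim of this section is the following result.

\begin{thm}\label{t:dual}
For each row of Table \ref{tab} and very general $\gamma$, we have $\Sigma_\gamma(\hD)\simeq\hT_w(\cK)/\hT_w^0$.
\end{thm}

\subsection{Two reductions}
Suppose first that $R_w$ has type $A$; this includes the first row, and the row $B_n$ with $b=0$. Then $\hL=\hG$, and $\hO$ is the orbit of a regular nilpotent element of $\check\fm_w$. By Lemma \ref{l:discrete}(ii) and Remark \ref{r:cox}, the set $\Sigma_\gamma(\hD)$ is a single orbit. The group $\hT^w$ is the centre of $\hM_w$, which is connected because $\hG$ is adjoint. So $\hT_w^b=\hT_w^0$, and the theorem follows.

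Next consider the row $B_n$ with $b\ge1$, so that $r\ge3$. The group $\hM_w$ has type $C_r$ and connected centre. A double coset in Lemma \ref{l:discrete}(ii) is a division of the $n$ coordinates into sets of sizes $a$ and $b$, up to permutation of the first $r$. Suppose these sets contain $a'$ and $b'$ of the first $r$ coordinates. The datum for $\hM_w$ is then $C_{a'}C_{b'}$, with the minimal orbit in the first factor. It can contribute only if
\[
a'(a'-1)+b'^2\le r(r-1)/2,
\]
that is, if $a'-b'\in\{0,1\}$, and then equality holds. This forces $a'=a$ when $r=2a$, and $b'=b$ when $r=2b+1$. So exactly one double coset can contribute. For this row we therefore replace $(\hG,\hD)$ by $\mathrm{PSp}_{2r}$ and this datum, with $w=-1$.

\subsection{Transitivity}
\begin{lem}\label{l:springer}
Let $\gamma$ be a shallow element for a simple group. There is a finite-dimensional $W$-module $V$ with the following properties.
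\begin{enumerate}
\item[(i)] For every datum $D=(\theta,\bO)$ with $\beta(D)=\delta_w$, the number of $T_w(\cK)$-orbits on $\Sigma_\gamma(D)$ is the multiplicity of $E_\bO$ in $V|_{W_L}$.
\item[(ii)] If this number is one for a datum with $\bO=0$, then $j_{W_L}^W(\sgn)$ occurs exactly once in $V$.
\end{enumerate}
\end{lem}

\begin{proof}
We may assume that the group is simply connected. The top homology $H=H_{2\delta_w}(\Fl_\gamma)$ carries commuting actions of the affine Weyl group $Y\rtimes W$ and of $\Pi=\pi_0(T_w(\cK))$. The coinvariants $H_\Pi$ are finite-dimensional \cite{KL}. Let $V$ be their semisimplification.

Yun \cite[\S1]{Yun2} proved that $H$ has a finite stable filtration, on whose graded pieces $\bC[Y]^W$ acts through the natural map to $\bC[\Pi]$. So $\bC[Y]^W$ acts on each simple constituent of $H_\Pi$ by the augmentation. Then $Y$ acts on that constituent unipotently, and hence trivially. Thus $V$ is a $W$-module.

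The action of $W_L$ on $H$ comes from the pullback of the Springer sheaf of $\fl$ along the residue map. The $E_\bO$-multiplicity space of that sheaf is the intersection complex of $\overline\bO$ \cite{BM}. Its pullback is supported on the discrete set $\Sigma_\gamma(D)$. So the multiplicity space of $E_\bO$ in $H$ is the permutation module $\bC[\Sigma_\gamma(D)]$. Taking coinvariants proves (i).

For (ii), the equivariant map from $H$ to the homology of the full affine flag variety factors through $H_\Pi$. A point of $\Sigma_\gamma(\theta,0)$ gives a copy of the flag variety of $L$ in $\Fl_\gamma$. Its class has nonzero image and transforms under $W_L$ by $\sgn$. The affine flag variety is fibred in finite flag varieties over the affine Grassmannian. It follows that some constituent of $V$ contains the sign character of $W_L$ and occurs among the polynomials on $\ft$ of degree at most $\delta_w$. Now $\delta_w$ is the number of positive roots of $L$. So this constituent is $j_{W_L}^W(\sgn)$, and by (i) it occurs only once.
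\end{proof}

We apply the lemma to $\hG$ in the remaining rows.

In the rows covered by \eqref{eq:j}, the group $\hG$ itself has a vertex with Weyl group $W_L$ and with the same element $w$. By Theorem \ref{t:vertex}, the sign character occurs once in $V|_{W_L}$. Since $E_{\hO}$ contains this character, it occurs at most once in $V|_{W_{\hL}}$. It does occur, because it is contained in $j_{W_L}^W(\sgn)$.

Two rows remain, both with $w=-1$. In each, $\Ind_{W_{\hL}}^WE_{\hO}$ is irreducible, so it suffices to show that this module occurs once in $V$.
\begin{itemize}
\item In type $C_r$ the induced module is the one labelled by the bipartition $(1^{a'};1^{b'})$. It contains the sign character of $S_r$ and occurs in degree $r(r-1)/2$, so it is $j_{S_r}^W(\sgn)$. Apply Lemma \ref{l:springer}(ii) to the split involution, whose centraliser has type $\mathrm{GL}_r$. The hypothesis holds by case (a) of the proof of Theorem \ref{t:vertex}.
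\item In type $F_4$ the vertex $C_3A_1$ of $\hG$ shows that $\phi_{9,10}$ occurs once in $V$. This module is $\sgn$ tensored with the traceless quadratic forms. The diagonal traceless forms, tensored with $\sgn$, give the three-dimensional module $E_{\hO}$ of $W(B_4)$. As $W(B_4)$ has index three, the induced module is $\phi_{9,10}$.
\end{itemize}
Hence $\Sigma_\gamma(\hD)$ is a single orbit in every row.

\subsection{Stabilisers}
As $\hT_w$ is commutative, all points of $\Sigma_\gamma(\hD)$ have the same stabiliser $K\cdot\hT_w^0$, where $(\hT^w)^\circ\subset K\subset\hT^w$. There are finitely many possibilities for $K$, and being fixed by $K$ is a closed condition on pairs $(\gamma,g\check P)$. Looking at one dominant family of such pairs, we see that $K$ is the same for all very general $\gamma$. It is therefore stable under $Z_W(w)$.

Let $\Psi\subset\check R_w$ be the set of roots of $\hG$ which are trivial on $K$. It is a closed, $Z_W(w)$-stable subsystem. It is the root system of the connected centraliser $C$ of $K$ in $\hG_\cK$. If $\Psi=\check R_w$, then $K$ lies in the centre of $\hM_w$, which is $(\hT^w)^\circ$, and Theorem \ref{t:dual} follows. We assume that $\Psi\neq\check R_w$ and derive a contradiction.

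\subsubsection{The rows with $\hL=\hG$}
The reductive group $K$ lies in a conjugate of $\hG(\cO)$, and hence in a conjugate of $\hG(\bC)$. So $C$ is split. Since $C$ contains $\hT_w$, we obtain
\[
w\in W(\Psi).
\]
In particular $\Psi$ has the same rank as $\check R_w$.

Suppose $w=-1$ on $\check R_w$. Then $\Psi$ is stable under $W(R_w)$. This is impossible in the simply laced rows. In $G_2$ it leaves only the long roots, whose Weyl group does not contain $-1$.

Suppose the polynomial of $w$ is a power of $\varphi_k$, where $k\in\{3,4,5\}$, and let $p$ be the prime dividing $k$. The lattice $\bZ\Psi$ contains $(1-w)\bZ\check R_w$, so its index is a power of $p$. The list of Borel and de Siebenthal then bounds $|\Psi|$ from above. On the other hand, the centraliser of $w$ in $W(R_w)$ is a complex reflection group on an eigenspace of $w$ \cite{Sp}. A root has nonzero projection to that eigenspace, so its stabiliser lies in a proper parabolic subgroup. Dividing the order of the group by that of its largest proper parabolic subgroup \cite{LT} bounds $|\Psi|$ from below. The two bounds are incompatible:
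\[
\begin{array}{c|ccccc}
R_w,\ k&F_4,\ 3&E_6,\ 3&E_8,\ 3&E_8,\ 4&E_8,\ 5\\ \hline
\text{centraliser}&G_5&G_{25}&G_{32}&G_{31}&G_{16}\\
|\Psi|\ge&72/3&648/24&155520/648&46080/192&600/5\\
|\Psi|\le&12&18&78&128&40
\end{array}
\]

Finally, consider the row $A_5A_2A_1$, with $R'$ and $R''$ as in case (e) above. The group $\hT^w$ has order $36$. Its $2$-part is the $2$-torsion of the torus of $R'$, on which $W(R')\subset Z_W(w)$ acts irreducibly. The roots trivial on it are those orthogonal to $R'$.

Its $3$-part lies in the torus of $R''$. The centraliser of $w$ in $W(R'')$ contains a quaternion group whose centre acts by $-1$, so it acts irreducibly on this group of order $9$. If a root is trivial on the $3$-part, its projection to the weight lattice of $R''$ lies in the image of $1-w$. Nonzero vectors in that image have squared length at least $3$, so the root is orthogonal to $R''$.

A nontrivial $K$ contains one of these two parts, and then $\Psi$ does not have full rank.

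\subsubsection{The rows with $\hL\neq\hG$}
Here $w$ is elliptic, so $K$ is finite. In each row we find a closed subsystem $\Psi'\supset\Psi$ with $w\in W(\Psi')$. It defines a split subgroup $C'\supset C$ containing $\hT_w$. A point of $\Sigma_\gamma(\hD)$ gives a point $y$ of the building of $\hG$ fixed by $K$. The fixed set of a finite group is the building of its connected centraliser \cite{PY}. So $y$ lies in the building of $C$, and hence in that of $C'$.

Choose a split maximal torus of $C'$ whose apartment contains $y$, and let $R_y$ be the root system of the reductive quotient for $\hG$ at $y$. Then the residue $e\in\hO$ of $\gamma$ lies in the subalgebra with roots $\Psi'\cap R_y$. Moreover:
\begin{itemize}
\item[$(*)$] in each simple factor of $C'$, the Springer fibre of $e$ has dimension at most the number \eqref{eq:dim} for that factor.
\end{itemize}

In types $C_r$ and $F_4$ we have $w=-1$. The short roots generate the root lattice, so we may take for $\Psi'$ the set of long roots. In both cases $\Psi'\subset R_y$. In type $C_r$ we have $\Psi'=rA_1$, and the bound in $(*)$ is $0$ for each factor. So $e$ has rank $r\ge3$ as a matrix, whereas elements of $\hO$ have rank one. In type $F_4$ we have $\Psi'=D_4$, and the bound is $4$. But $e$ is a minimal nilpotent element of $\mathfrak{so}_8$, whose Springer fibre has dimension $7$.

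In the rows $2A_3A_1$ and $A_7A_1$ we use the notation of case (d) above. The normaliser of $R_1$ in $W$ surjects onto $\mathrm{Aut}(R_1)=W(F_4)$. So $Z_W(w)$ surjects onto the centraliser of $w_1$ in $W(F_4)$. This is the reflection group $G_8$ of order $96$, whose proper parabolic subgroups have order at most $4$. It is therefore transitive on the $24$ minuscule weights of $R_1$. Since $W(R_2)\subset Z_W(w)$, the roots outside $R_1\cup R_2$ form a single orbit. They generate the root lattice, so we may take $\Psi'=R_1\cup R_2$. The bound in $(*)$ is $1$ for $R_1$. For $R_2$ it is $0$ in $E_7$ and $4$ in $E_8$.

The system $R_y$ consists of $\pm\alpha$ and the roots orthogonal to $\alpha$, for some root $\alpha$. The element $e$ has zero component in $\mathfrak{sl}_2(\alpha)$, and $(\ad\,e)^4=0$ on $\check\fl$. If $\alpha\notin R_1$, then $R_1\cap R_y$ has type $D_4$ or $A_3$. By $(*)$, the component of $e$ there is regular or subregular, and so $(\ad\,e)^4\ne0$.

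Hence $\alpha\in R_1$. Then $R_1\cap R_y=4A_1$ and $R_2\subset R_y$. By $(*)$, the element $e$ is nonzero in the three factors of $4A_1$ other than $\alpha$. Also by $(*)$, the orbit closure of its $R_2$-component contains a sum of root vectors for three orthogonal roots. So the closure of $\hO$ contains a sum of root vectors for six orthogonal roots of $D_6$ or $E_7$. Such a sum has Jordan type $(3^3,1^3)$ in a subalgebra $\mathfrak{so}_{12}$, and the fourth power of its adjoint action is nonzero. This contradiction completes the proof of Theorem \ref{t:dual}. \qed

\section{Cameral data and duality}\label{s:global}

We return to the setting of Theorem \ref{t:main}. Call $\nu\in\fz$ \emph{regular} if its centraliser is $M$. When $P_\theta$ is maximal, $\nu=0$ is regular. Let $w$ be the product of the elements which the table assigns to the simple factors of $M$. For $\gamma\in\ft_w^+$, define $\Sigma_{\nu+\gamma}(D)$ by the condition $\Ad(g^{-1})(\nu+\gamma)\in\nu+\bO+\fp^+$.

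\subsection{Regular residues}
\begin{prop}\label{p:levi}
Let $\nu$ be regular. An element of $\nu+\fp^+$ which is very general modulo $t\fp^+$ is conjugate to $\nu+\gamma$ with $\gamma\in\ft_w^+$ very general. For such $\gamma$,
\[
\Sigma_{\nu+\gamma}(\theta,0)\simeq T_w(\cK)/T_w^b,\qquad\Sigma_{\nu+\gamma}(\hD)\simeq\hT_w(\cK)/\hT_w^0 .
\]
\end{prop}

\begin{proof}
The operator $\ad(\nu+\gamma)$ is bijective on $\fp\cap\fm^\perp=\fp^+\cap\fm^\perp$. So the sequence of Proposition \ref{p:criterion}(i) for $\fp$ remains exact, and the proof of Proposition \ref{p:criterion}(ii) gives the first claim.

For the same reason, every element of $\nu+\bO+\fp^+$ is $P$-conjugate to $\nu$ plus a topologically nilpotent element of $\fm(\cK)$. An element of $G(\cK)$ which conjugates one such sum to another fixes $\nu$, so it lies in $M(\cK)$. The same holds for $\hG$. Hence the two sets may be computed in $M$ and $\hM$.

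Transitivity now follows from Theorems \ref{t:vertex} and \ref{t:dual}. The group $T_w^b$ is generated by the corresponding groups for the simple factors and the $\cO$-points of the connected centre, so it lies in $P$. The centre of $\hM$ is a torus, so the stabiliser in $\hM$ is connected.
\end{proof}

Fix a regular $\nu$ and a very general $a\in\cA_\nu(\theta,0)$. By Corollary \ref{c:generic}, Proposition \ref{p:levi} applies to the germ of $a$ at $x$, and the discriminant has simple zeros elsewhere. Reflections in roots of every length occur as local monodromies. Indeed, the factor of the discriminant given by a $W$-orbit of $k$ roots has degree $k(2g-1)$, and vanishes to order at most $k$ at $x$.

Define two smooth group schemes on $X$ by
\[
\cJ=\big(\pi_*(T\times\tX)\big)^W,\qquad\check\cJ=\text{the fibrewise identity component of }\big(\pi_*(\hT\times\tX)\big)^W .
\]
Both have Lie algebra $\cV$. The next statement gives the cameral data.

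\begin{prop}\label{p:cameral}
The part of $\cM_\nu(\hD)$ over each component of $\Bun_{\check P}$ has image with closure $\cA_\nu(\theta,0)$. The fibres of $\cM_\nu(\theta,0)$ and $\cM_\nu(\hD)$ over $a$ are isomorphic to $\Bun_\cJ$ and $\Bun_{\check\cJ}$.
\end{prop}

\begin{proof}
Away from $x$ the discriminant is reduced. So all Higgs fields with invariants $a$ are regular and locally isomorphic there, and their automorphisms form the regular centraliser \cite{DG,Ngo}. At a branch point with monodromy $s_\alpha$, this group consists of the equivariant maps whose value lies in $\ker\alpha$. For $G$ we have $\ker\alpha=T^{s_\alpha}$, since coroots are primitive. For $\hG$ the kernel of a root is connected, since roots are primitive. So the regular centralisers are $\cJ$ and $\check\cJ$ on $X-x$.

By Proposition \ref{p:levi}, on the disc at $x$ there is exactly one isomorphism class for each group, with automorphism group $\cJ(\cO)$ or $\check\cJ(\cO)$. Gluing it to the Kostant section on $X-x$ gives a point in each fibre. Twisting these points defines maps from $\Bun_\cJ$ and $\Bun_{\check\cJ}$ to the fibres, which are equivalences on $\bC$-points.

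Twisting by a cocharacter at an unramified point changes the component of $\Bun_{\check P}$ by the class of that cocharacter. So $a$ lies in the image of every component. The first assertion follows, since by Proposition \ref{p:basic} all these images are irreducible of the same dimension. Both fibres are then smooth, by generic smoothness, and so the two maps are isomorphisms.
\end{proof}

\subsection{Dual Prym varieties}
The following argument adapts the method of \cite{DP}.

\begin{prop}\label{p:prym}
There are dual abelian varieties $A_a$ and $\check A_a$ such that
\[
\Bun_\cJ\simeq A_a\times[\mathrm{pt}/Z],\qquad\Bun_{\check\cJ}\simeq\check A_a\times Z^* .
\]
The duality is induced by the cup product on $(H^1(\tX,\bR)\otimes Y)^W\simeq H^1(X,\cV)$.
\end{prop}

\begin{proof}
We use the analytic topology. Let $j:X^\circ\to X$ be the inclusion of the unramified locus. The lattice $Y$ and its dual $\check Y$ define dual local systems $\bY$ and $\check\bY$ on $X^\circ$. Since $\check\cJ$ has connected fibres, there is an exponential sequence
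\[
0\to j_*\check\bY\to\cV\to\check\cJ\to0 .
\]
A global section of $\check\cJ$ is a constant lying in the kernel of every root, so it is trivial. By Hodge theory on $\tX$, the group $\Gamma=H^1(X,j_*\check\bY)$ is therefore a lattice in $H^1(X,\cV)$. Put $\check A_a=H^1(X,\cV)/\Gamma$. The component group of $\Bun_{\check\cJ}$ is $H^2(X,j_*\check\bY)=\check Y_W$. This is the weight lattice of $G$ modulo its root lattice, which is $Z^*=\pi_1(\hG)$.

Now put $\bT=\bY\otimes\bR/\bZ$. The inclusion $j_*\bT\to\cJ$ has cokernel $\cV/j_*\bY_\bR$, which is acyclic by Hodge theory. Hence $H^0(\cJ)=T^W=Z$ and $H^1(\cJ)=H^1(X,j_*\bT)$. For any local system, $H^1(X,j_*(\cdot))$ is the image of $H^1_c(X^\circ,\cdot)$ in $H^1(X^\circ,\cdot)$. Poincar\'e duality therefore gives
\[
A_a:=H^1(X,j_*\bT)\simeq\mathrm{Hom}(\Gamma,\bR/\bZ).
\]
So $A_a$ is connected. The cup product respects the Hodge decomposition, so $A_a$ is dual to $\check A_a$.

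It remains to show that the $Z$-gerbe $\Bun_\cJ\to A_a$ is trivial. Its class in $H^2(A_a,Z)$ is the class of the extension
\[
1\to Z\to\pi_1(\Bun_\cJ)\to\pi_1(A_a)\to1 .
\]
The middle group is abelian, because $\Bun_\cJ$ is a group stack. The quotient is free abelian, so the extension splits.
\end{proof}

\subsection{Specialisation}
\begin{proof}[Proof of Theorem \ref{t:main}]
Choose an affine line $S\subset\fz$ through $\nu$ which contains a regular element. If $\fz=0$, let $S$ be a point; the steps below concerning the special fibre are then unnecessary. We work over $\bW^\circ\times S$. Let $\mathcal N$ be either the family of stacks $\cM_s(\theta,0)$ for $s\in S$, or the family $\cM_s(\hD)$ over one component of $\Bun_{\check P}$.

By Proposition \ref{p:basic}, the stack $\mathcal N$ is smooth over $S$ with irreducible fibres. Its closure in $\cH$ is obtained by replacing the orbit by its closure. This closure is proper over $\bW^\circ\times S$, and $\mathcal N_s$ is dense in its fibre over each $s$. Its image $\cA_S$ is closed and irreducible. By Proposition \ref{p:cameral}, applied to regular $s$, the image is the same for all choices of $\mathcal N$. Taking the fibre over $\nu$ proves (i).

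Smaller orbits have images of smaller dimension, by Proposition \ref{p:basic}(iii). We remove these images from $\cA_S$; this keeps the generic point of $\cA_\nu$. Let $\cB$ be the normalisation of what remains. Each $\mathcal N$ is normal, so it maps properly onto $\cB$. Its general fibre is connected by Propositions \ref{p:cameral} and \ref{p:prym}. By Zariski's theorem all its fibres are connected.

The divisor $\cB_\nu$ is irreducible, being the image of $\mathcal N_\nu$. The variety $\cB$ is regular at its generic point. A coordinate on $S$ at $\nu$ vanishes to order one along $\mathcal N_\nu$, and hence along $\cB_\nu$. So $\cB\to S$ is smooth at that point. The map $\mathcal N_\nu\to\cB_\nu$ is smooth over a dense open set. It follows that every $\mathcal N$ is smooth and proper over a connected open set $\cB'\subset\cB$ which is smooth over $S$ and meets $\cB_\nu$.

The inertia stack of $\mathcal N$ is then also smooth over $\cB'$, so each of its components dominates $\cB'$. Hence the automorphism groups are everywhere the generic ones: $Z$ for $G$, and trivial for $\hG$. The underlying spaces of the fibres are compact, and their tangent bundles are trivialised by commuting Hamiltonian vector fields. As in \cite[Theorem 17]{BKV}, they are therefore torsors under abelian varieties.

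The first homology groups of the fibres form variations of Hodge structure on $\cB'$. Over a dense open subset, the curves $\tX$ form a smooth family, and the action of the regular centralisers identifies the tangent spaces of the fibres with $H^1(X,\cV)$. There the cup product gives a continuous real pairing between the variation for $G$ and each variation for $\hG$. By Proposition \ref{p:prym} it is integral and perfect on a dense set of points, so it is a flat perfect pairing. The fundamental group of a dense open subset surjects onto that of $\cB'$, so the pairing extends to $\cB'$. By continuity it respects the Hodge structures everywhere. Thus the associated abelian schemes are dual over $\cB'$.

Similarly, the classes of the gerbes on the fibres form a section of a local system on $\cB'$, with fibres $H^2(A_b,Z)$. This section vanishes at some points by Proposition \ref{p:prym}, so it vanishes everywhere.

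Finally, choose $U\subset\cA_\nu$ so small that its preimage $B$ in $\cB_\nu$ is contained in $\cB'$ and is finite \'etale over $U$. This proves (ii) and (iii). If $\nu$ is regular, the generic Hitchin fibre for $G$ is connected, so $B=U$.
\end{proof}

\begin{rem}\label{r:points}
The theorem holds for any finite set of marked points, with the dual datum formed separately at each. One takes the product of the spaces $\fz$ and the sum of the numbers $d(D)$. Lemma \ref{l:vanish} uses only the inequality $n\ge(g-1)\dim G$, and Corollary \ref{c:generic} is applied to one marked point at a time. The other arguments are unchanged.
\end{rem}

\begin{rem}
For a maximal parahoric of $G=\hG=E_8$, the inclusion $\check\cJ\subset\cJ$ gives an isogeny $\check A_a\to A_a$ with kernel $\pi_0(T^w)$. For the vertices $D_8$, $A_8$ and $2A_4$ its degree is $2^8$, $3^4$ and $5^2$. So the Killing form does not make these systems self-dual, although it does in the absence of a marked point.

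Theorem \ref{t:main} is a statement about generic fibres. We have not treated singular fibres, or compared the global gerbe over $B$ with the torsor on the dual side. It would also be natural to extend Table \ref{tab} to non-split group schemes, and to local data whose orbits are nonzero on both sides.
\end{rem}

\end{document}
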